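\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Normality in real bases and the iterated logarithm\\ for polynomial time random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
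\maketitle

\begin{abstract}
Almarza and Figueira proved that $(x\beta^k)_{k\in\NN}$ is uniformly distributed modulo one whenever $x$ is polynomial time random and $\beta$ is Pisot. We prove this for every polynomial time computable $\beta>1$, which answers a question of Figueira and Nies on rational bases. We also find the exact speed of convergence: the discrepancy obeys the law of the iterated logarithm, with the same constant as for almost every real. The same holds for the $\beta$-expansion of $x$. As a consequence, a single polynomial time computable real has this discrepancy in all algebraic bases. The polynomial bound on $\beta$ cannot be relaxed to any computable superpolynomial one. Finally, we give a necessary condition on an arbitrary real base for uniform distribution to hold at all polynomial time random reals, and show that it cannot be strengthened without separating $\PP$ from $\NP$.
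\end{abstract}

\section{Introduction}

A real $x\in[0,1)$ is \emph{normal} in an integer base $b\geq2$ when all blocks of digits of equal length have the same limiting frequency in its expansion. This happens exactly when $(xb^k)_{k\in\NN}$ is uniformly distributed (u.d.) modulo one. For a real base $\beta>1$ the two descriptions lead to different notions. One may ask that $(x\beta^k)_{k\in\NN}$ be u.d.\ modulo one. Or one may ask that the orbit of $x$ under $T_\beta(y)=\{\beta y\}$, which generates the $\beta$-expansion of $x$, be distributed according to the \emph{Parry measure}, the absolutely continuous invariant probability measure of $T_\beta$ \cite{Renyi,Parry}. Both properties hold for almost every $x$.

A real is \emph{polynomial time random} if every betting strategy computable in polynomial time has bounded capital along its binary digits. Such a real is normal in base~2 by a result of Schnorr \cite{Schnorr}, and in all integer bases by a result of Figueira and Nies \cite{FN}. They raised the following question, and a positive answer is conjectured in \cite{Blog}.

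\begin{question}\label{q}
Is $(x\beta^k)_{k\in\NN}$ u.d.\ modulo one for every rational $\beta>1$ and every polynomial time random $x$?
\end{question}

Almarza and Figueira \cite{AF} obtained both kinds of normality for Pisot $\beta$. Their proof bets on the $\beta$-expansion with a finite automaton. It uses that the $\beta$-shift is sofic, and that normality of the expansion implies uniform distribution of $(x\beta^k)$. It gives no rate of convergence, and it does not apply to any non-integer rational. For the much stronger notion of Schnorr randomness, general uniform distribution theorems are due to Avigad \cite{Avigad} and to Becher and Grigorieff \cite{BG}.

We treat the two kinds of normality together. Given $\beta>1$, consider maps $u_k\colon[0,1)\to[0,1)$ and a measure $\mu$ of one of the following forms:
\begin{enumerate}
\item[(a)] $u_k(y)=\{y\beta^k\}$, and $\mu$ is the Lebesgue measure $\lambda$;
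\item[(b)] $u_k(y)=T_\beta^k(y)$, and $\mu$ is the Parry measure.
\end{enumerate}
For an interval $I\subseteq[0,1)$ let
\[
S_N^I(y)=\#\{0\leq k<N\colon u_k(y)\in I\}-N\mu(I),\qquad
v(I)=\lim_{N\to\infty}\frac1N\int_0^1 (S_N^I)^2\,d\lambda .
\]
The \emph{discrepancy} is $D_N(y)=\sup_I|S_N^I(y)|/N$. Put $\Sigma=\sup_I\sqrt{v(I)}$. We shall see that $v(I)$ exists and that $0<\Sigma<\infty$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $\beta>1$ be polynomial time computable and let $x$ be polynomial time random. Then, in both cases (a) and (b),
\[
\limsup_{N\to\infty}\frac{N D_N(x)}{\sqrt{2N\log\log N}}=\Sigma,
\qquad\text{and}\qquad
\limsup_{N\to\infty}\frac{\pm S_N^I(x)}{\sqrt{2N\log\log N}}=\sqrt{v(I)}
\]
for every interval $I$ and either sign. In particular, $(x\beta^k)_{k\in\NN}$ is u.d.\ modulo one and the $\beta$-expansion of $x$ is normal. If $\beta$ is $n^{c_0}$-computable, it is enough that $x$ be $n^c$-random, where $c$ depends only on $c_0$.
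\end{theorem}

This covers all algebraic bases, as well as $e$ and $\pi$, and it answers Question~\ref{q}. For almost every $x$, the order of $D_N$ in case (a) goes back to Philipp \cite{Philipp} and the constant to Fukuyama \cite{Fukuyama}. For instance, $\Sigma=1/2$ when no power of $\beta$ is rational. For polynomial time random reals, Wang \cite{Wang} proved the law of the iterated logarithm for the number of ones among the binary digits. This is the case $\beta=2$, $I=[1/2,1)$ of the second formula.

Since $c$ can be taken the same for all algebraic bases, diagonalization gives the following.

\begin{corollary}\label{cor:construction}
There is a real $x$, whose first $n$ binary digits are computable in time polynomial in $n$, that satisfies the conclusions of Theorem~\ref{thm:main} for every algebraic $\beta>1$.
\end{corollary}

Absolutely normal numbers can be computed in polynomial time \cite{BHS,FN}, and even in nearly linear time \cite{LM}. The discrepancy bounds obtained in \cite{MST} for the algorithm of \cite{BHS} are only logarithmic, and that paper also computes a number normal in all Pisot bases. Becher, Scheerer and Slaman \cite{BSS} reached the order $\sqrt{\log\log N/N}$ in all integer bases, in triply exponential time. They restated the question of \cite{BHS} whether nearly optimal discrepancy is possible in polynomial time. Corollary~\ref{cor:construction} shows that the discrepancy of almost every real can be attained in polynomial time. The smaller order $N^{-1/2}$ is attained for integer bases in \cite{ABSS}, by an algorithm that is not polynomial.

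Theorem~\ref{thm:main} leaves no room in the rate, so it remains to ask about the range of bases. Call $\beta>1$ \emph{good} if $(x\beta^k)_{k\in\NN}$ is u.d.\ modulo one for every polynomial time random $x$. In terms of running time, the range is optimal.

\begin{theorem}\label{thm:time}
Let $g\colon\NN\to\NN$ be computable, nondecreasing and unbounded. Every open subinterval of $(1,\infty)$ contains an $n^{g(n)}$-computable base that is not good.
\end{theorem}

However, a good base need not be computable. A \emph{set of guesses} for $\beta$ is a set $B$ of pairs $(n,a)$ of natural numbers, with $n$ written in unary and $a$ in binary, such that $\lfloor2^n\beta\rfloor$ belongs to $B_n=\{a\colon(n,a)\in B\}$ for all large $n$. Call $\beta$ \emph{listable} if it has a set of guesses for which $B_n$ can be printed in time polynomial in $n$. Call $\beta$ \emph{thin} if, for every $\delta>0$, it has a set of guesses in $\coNP$ with $|B_n|\leq2^{\delta n}$ for all large $n$. Our last main result concerns individual bases.

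\begin{theorem}\label{thm:range}\
\begin{enumerate}
\item Every listable base is good. Hence there are continuum many good bases.
\item Every good base is thin. Hence the set of good bases has packing dimension zero.
\item If $\PP=\NP$, then a base is good if and only if it is thin.
\end{enumerate}
\end{theorem}

We do not obtain an unconditional characterization of the good bases. By item~3, exhibiting a thin base that is not good would prove $\PP\neq\NP$.

The proof of Theorem~\ref{thm:main} uses no automata and no change of base. Given the first $n$ binary digits of $x$, we add up the conditional expectations of all the terms $\one_I(u_k)-\mu(I)$, past and future. This gives a signed martingale that is computable in polynomial time and stays close to $S_N^I(x)$ for $N\approx n/\log_2\beta$. The construction is a form of Gordin's martingale approximation \cite{Gordin}. It is also the martingale of dyadic slopes of a continuous function, as used in \cite{BMN,FN,AF}. Further bets control the error of the approximation and determine the quadratic variation. We pass from single intervals to the discrepancy by dyadic chaining, following Philipp and Fukuyama.

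\subsection{Outline}

In \S\ref{sec:mart} we prove two versions of the law of the iterated logarithm for polynomial time martingales. In \S\ref{sec:orbits} we establish mixing estimates for the maps $u_k$ and attach a martingale to each interval. These are combined in \S\ref{sec:random} to prove Theorem~\ref{thm:main} and Corollary~\ref{cor:construction}. Theorems~\ref{thm:time} and~\ref{thm:range} are proved in \S\ref{sec:good}.

\section{Martingales and the iterated logarithm}\label{sec:mart}

We write $|I|$ for the length of an interval, $\{y\}$ for the fractional part of $y$, and $\|y\|$ for its distance to the nearest integer. Binary strings of length $n$ are identified with the half-open dyadic intervals of length $2^{-n}$, and $J_n(y)$ is the one that contains $y$. The average of a function $g$ over an interval $J$ is $E_Jg$, and $E_ng(y)=E_{J_n(y)}g$. The letter $C$ denotes a constant that may change from line to line.

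\begin{definition}
A \emph{signed martingale} is a sequence $Y=(Y_n)_{n\geq0}$ of real functions on $[0,1)$ such that $E_nY_n=Y_n=E_nY_{n+1}$ for all $n$. It is a \emph{martingale} if it is nonnegative, and then it \emph{succeeds} on $x$ if $\sup_nY_n(x)=\infty$. We say that $Y$ is \emph{$t(n)$-computable} if its value on a string of length $n$ can be approximated within $2^{-i}$ in time $O(t(n+i))$. A real is $t(n)$-computable if it can be approximated within $2^{-i}$ in time $O(t(i))$. A real $x$ is \emph{$n^c$-random} if no $n^c$-computable martingale succeeds on it, and \emph{polynomial time random} if this holds for every $c$.
\end{definition}

We use \emph{feasible} for polynomial time computable. Each construction in \S\S\ref{sec:mart}--\ref{sec:random} turns procedures of polynomial running time into one whose degree depends only on the degrees of the given procedures (and on the exponent $a$ in Lemma~\ref{lem:upper}). All other parameters affect only the implied constant. In these sections \emph{random} means $n^c$-random for a $c$ large enough for all these constructions. This convention accounts for the last sentence of Theorem~\ref{thm:main}.

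We first recall the standard diagonalization; see \cite{ATZ,FN}.

\begin{lemma}\label{lem:diag}
There is an absolute constant $A_0$ with the following property. Let $c(n)\geq1$ be nondecreasing, integer valued and computable in time $O(n)$. Then there is a real $x$ whose first $n$ digits are computable in time $O((n+2)^{A_0c(n)})$ and which is $n^s$-random for every integer $s\geq1$ with $A_0s\leq\sup_nc(n)$.
\end{lemma}

\begin{proof}
Having chosen a string $\sigma$ of length $n$, run each of the first $n$ machines on $\sigma$ for $(n+2)^{c(n)}$ steps. Read its output as a rational $p\in[-1,1]$, with $p=0$ if there is no such output. Its capital, initially $1$, is multiplied by $1+p$ if the next digit is $1$ and by $1-p$ otherwise. Choose a digit that does not increase the sum over $j$ of $2^{-j}$ times the capital of the $j$-th machine. Then each capital stays bounded.

If $M$ is an $n^s$-computable martingale, the ratios $(M_{n+1}+1)/(M_n+1)$ are at least $2^{-n}/C$. Some machine approximates them within $4^{-n}/(2C)$ in time $O(n^{3s})$, and its capital stays within a constant factor of $M+1$ along $x$. So $M$ does not succeed on $x$.
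\end{proof}

The increment $d_n=Y_n-Y_{n-1}$ of a signed martingale takes opposite values on the two halves of $J_{n-1}(y)$. Therefore $|d_n|$ is determined by the first $n-1$ digits, and for every real $t$ the partial products of
\[
1+\tanh(td_n)=e^{td_n}/\cosh(td_n)
\]
form a martingale. We shall use that
\begin{equation}\label{eq:cosh}
z^2/2-z^4/12\leq\log\cosh z\leq z^2/2\qquad\text{for all real }z.
\end{equation}

A \emph{feasible family with exponent $a$} consists of lists $\cY_l$, $l\geq0$, of $O(2^{al})$ signed martingales each. We require a uniform bound $|Y_n|\leq C(n+1)^3$, and that the values $Y_n$ of the members of $\cY_l$ be uniformly computable within $2^{-i}$ in time polynomial in $2^l+n+i$. For $Y\in\cY_l$ we put $V_n=\sum_{2^l<m\leq n}d_m^2$. A single signed martingale is regarded as a family with only $\cY_0$ nonempty. The next lemma is an effective form of the classical method of mixtures.

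\begin{lemma}\label{lem:upper}
Fix a feasible family with exponent $a$, a random $x$ and $\epsilon>0$. There is $K$ such that for all $l$, all $Y\in\cY_l$ and all $n\geq\max(2^l,3)$ we have, at $x$,
\[
|Y_n-Y_{2^l}|\leq(1+\epsilon)\sqrt{2\Lambda(V_n+2\Lambda)},\qquad
\Lambda=(a+1)l+(1+\epsilon)\log\log n+K .
\]
\end{lemma}

\begin{proof}
We may assume that $q=1+\epsilon$ is rational. For $Y\in\cY_l$, $j\geq1$ and $t=\pm q^{-j}$, let $\cE_n$ be the product of $1+\tanh(td_m)$ over $\max(2^l,j)<m\leq n$, and give it the weight $w=2^{-(a+1)l}j^{-q}$. Let $C_0$ be an integer larger than the sum of all weights, and put
\[
M_n=C_0+\sum w\,(\cE_n-1).
\]
Only $O(n^{a+1})$ terms are nonzero, so $M$ is a feasible martingale. It dominates each $w\cE_n$ and is bounded at $x$. The increments with $2^l<m\leq\min(j,n)$, which were left out, have sum $O(j^3)$, and $j^3q^{-j}$ is bounded. Taking logarithms and using \eqref{eq:cosh},
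\[
q^{-j}|Y_n-Y_{2^l}|\leq q^{-2j}V_n/2+(a+1)l+q\log j+O(1).
\]

Let $K\geq1$ and $W=V_n+2\Lambda$, and take the least $j\geq1$ with $q^{-j}\leq\sqrt{2\Lambda/W}$. Since $2\Lambda/W\geq1/(1+V_n)$ and $V_n=O(n^7)$, we have $j=O(\log n)$ with a constant independent of $K$. For large $K$ it follows that
\[
|Y_n-Y_{2^l}|\leq q^{-j}W/2+q^j\Lambda\leq q\sqrt{2\Lambda W}.\qedhere
\]
\end{proof}

For the lower bound we use a combination of three exponential martingales. This device comes from the game-theoretic proof in Shafer and Vovk \cite[Chapter~5]{SV}.

\begin{lemma}\label{lem:lil}
Let $Y$ be a feasible signed martingale with $|Y_n|\leq C(n+1)^3$, and let $x$ be random. If $d_n(x)=O(\log n)$ and $V_n(x)/n\to w<\infty$, then
\[
\limsup_{n\to\infty}\frac{\pm Y_n(x)}{\sqrt{2n\log\log n}}=\sqrt w .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:upper} gives the upper bound and settles the case $w=0$. By symmetry it remains to prove the lower bound for the sign $+$. Fix a small rational $\epsilon>0$ and a large integer $R$. After multiplying $Y$ by a positive rational, we may assume $1-\epsilon<w<1$.

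Cycle $j$ consists of the times $R^j<m\leq R^{j+1}$. Let $\ell_j$ be its length. Going through the cycle, we keep some increments and replace the others by $0$. An increment $d_m$ is kept only if $d_m^2\leq\sqrt{\ell_j}$ and the sum of the squares kept in this cycle, including $d_m^2$, is at most $\ell_j$. It is always kept if both inequalities hold with $1$ to spare. Such a decision can be made feasibly from the first $m-1$ digits, using approximations. At $x$, all increments of cycle $j$ are kept when $j$ is large.

Let $U$ and $W$ be the running sums of the kept increments and of their squares within the cycle. Put $t=\sqrt{2\log j/\ell_j}$ and $t_i=(1-(4-i)\epsilon)t$ for $i=1,2,3$. Let $\cE_i$ be the running product of $1+\tanh(t_id_m)$ over the kept increments. By \eqref{eq:cosh}, for large $j$ we have everywhere
\[
|\log\cE_i-t_iU+t_i^2W/2|\leq t^4\ell_j^{3/2}\leq1 .
\]
The signed martingale $H=\cE_2-(\cE_1+\cE_3)/4$ starts the cycle at $1/2$. Whenever $H>0$ we have $4\cE_2>\cE_1$ and $4\cE_2>\cE_3$, and hence
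\begin{equation}\label{eq:window}
\frac{t_1+t_2}2\,W-\frac4{\epsilon t}\leq U\leq\frac{t_2+t_3}2\,W+\frac4{\epsilon t}.
\end{equation}
The second inequality gives
\[
\log H\leq\log\cE_2\leq t_2t_3W/2+4/\epsilon+1\leq(1-\epsilon)\log j+4/\epsilon+1 .
\]
So there is $j_0$ such that $H\leq j/2$ everywhere throughout cycle $j$, for all $j\geq j_0$.

Consider the feasible martingale that is constant before cycle $j_0$ and, during each cycle $j\geq j_0$, equals its value at the start of the cycle times $(j-H)/(j-1/2)$. It is positive. Each cycle that ends with $H\leq0$ multiplies it by at least $j/(j-1/2)$, and the product of these numbers diverges. Since $x$ is random, infinitely many cycles end with $H(x)>0$. For the large ones $W\geq(1-\epsilon)\ell_j$, so the first inequality in \eqref{eq:window} gives
\[
Y_{R^{j+1}}(x)-Y_{R^j}(x)\geq(1-5\epsilon)\sqrt{2\ell_j\log j}.
\]
By the upper bound, $|Y_{R^j}(x)|\leq2\sqrt{2R^j\log j}$ for large $j$. Hence the limit superior is at least $(1-5\epsilon)\sqrt{1-1/R}-2/\sqrt R$. Letting $\epsilon\to0$ and $R\to\infty$ completes the proof.
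\end{proof}

\section{Orbits in base $\beta$}\label{sec:orbits}

In this section $\beta>1$ is fixed and we are in case (a) or (b). Constants depend only on $\beta$. For an interval $I$ we write $f_k=f_k^I=\one_I\circ u_k-\mu(I)$, so that $S_N^I=\sum_{k<N}f_k$. The superscript $I$ is dropped when it is clear. In \S\ref{sec:mixing} we estimate the integrals of $f_k$ over short intervals, and in \S\ref{sec:Y} we build the martingale that follows $S_N^I$.

\subsection{Mixing on regular intervals}\label{sec:mixing}

For case (b) we need two classical facts. The density $h$ of the Parry measure has bounded variation and lies between two positive constants \cite{Renyi,Parry}. Next, let
\[
\cL g(y)=\beta^{-1}\sum_{T_\beta z=y}g(z)
\]
be the transfer operator, and let $\|g\|_{BV}$ be the supremum norm plus the variation, both taken modulo null sets. There are $C$ and $\rho<1$ such that
\begin{equation}\label{eq:gap}
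\Big\|\cL^kg-h\int g\,d\lambda\Big\|_{BV}\leq C\rho^k\|g\|_{BV}\qquad(k\geq0).
\end{equation}
This is the spectral theorem of Hofbauer and Keller \cite{HK} combined with the exactness of $T_\beta$, which is due to Rokhlin \cite{Rokhlin}. We may assume $\rho\geq1/\beta$. In case (a) we set $\rho=1/\beta$.

Call an interval $J\subseteq[0,1)$ \emph{$\kappa$-regular} if $u_k$ is affine on $J$ for every $k<\kappa$. The slope of $u_k$ is $\beta^k$, so then $|J|\leq\beta^{1-\kappa}$. Every interval is $0$-regular.

\begin{lemma}\label{lem:mixing}
Let $J$ be $\kappa$-regular, $k\geq\kappa$ and $j\geq0$.
\begin{enumerate}
\item $|\int_Jf_k|\leq C|I|\beta^{-\kappa}\rho^{k-\kappa}$.
\item $|\int_Jf_kf_{k+j}|\leq C\rho^j(|J|+\beta^{-\kappa}\rho^{k-\kappa})$.
\item For fixed $I$ and $j$ there is $\gamma_j(I)$ such that $\int_Jf_kf_{k+j}=\gamma_j(I)|J|+o(\beta^{-\kappa})$ as $k-\kappa\to\infty$, uniformly in $J$ and $\kappa$.
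\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\one_I-\mu(I)$.

\emph{Case (a).} Extend $f$ periodically. Its integral over any interval is at most $|I|$ in absolute value, so $|\int_Jf_k|\leq|I|\beta^{-k}$. This gives item~1. The interval $J$ splits into at most $C(\beta^k|J|+1)$ intervals on which $f_k$ is constant. Each contributes at most $\beta^{-k-j}$ to the integral in item~2, which proves that item.

For item~3, the function $F(z)=f(z)f(\beta^jz)$ has a mean $\gamma_j(I)$ to which its averages over long intervals converge uniformly. If $\beta^j$ is rational, this is because $F$ is periodic. Otherwise it follows, with $\gamma_j(I)=0$, by approximating $f$ in $L^1$ by trigonometric polynomials. Thus the integral of $F-\gamma_j(I)$ over any interval of length at most $A$ is $o(A)$ as $A\to\infty$. Apply this to $\beta^kJ$, with $A=\beta^{k+1-\kappa}$.

\emph{Case (b).} If $\kappa\geq1$, then $\cL^{\kappa-1}\one_J$ is $\beta^{1-\kappa}$ times the indicator of an interval. Hence \eqref{eq:gap} gives, for every $\kappa\geq0$,
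\[
\|\cL^k\one_J-|J|h\|_{BV}\leq C\beta^{-\kappa}\rho^{k-\kappa}.
\]
Item~1 follows because $\int_Jf_k=\int_I(\cL^k\one_J-|J|h)$. Item~3 follows with $\gamma_j(I)=\int f\cdot f\circ T_\beta^j\,d\mu$. For item~2, put $g=f\,\cL^k\one_J$. Since $\int fh=0$, the integral equals $\int f\,(\cL^jg-h\int g)$, which is at most $C\rho^j\|g\|_{BV}$ in absolute value.
\end{proof}

Taking $J=[0,1)$ and $\kappa=0$, we see that $|\gamma_j(I)|\leq C\rho^j$ and that $v(I)$ exists, with
\[
v(I)=\gamma_0(I)+2\sum_{j\geq1}\gamma_j(I).
\]
In particular $\Sigma<\infty$. By item~1, $\lambda(u_k^{-1}I)\leq C|I|$. So each $\gamma_j(I)$, and therefore $v(I)$, is a continuous function of the endpoints of $I$. Finally, $\gamma_0(I)=\mu(I)-\mu(I)^2$ and $\gamma_j(I)\geq-\min(\mu(I)^2,C\rho^j)$. Hence $v(I)\geq\mu(I)-C\mu(I)^2\log(1/\mu(I))>0$ for short nondegenerate $I$, and $\Sigma>0$.

\begin{lemma}\label{lem:compute}
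If $\beta$ is feasible, then so are $\mu(I)$ and $\Phi_k(a)=\lambda([0,a)\cap u_k^{-1}I)$. The computation is uniform in $k$, given in unary, and in approximations to $a\in[0,1]$ and to the endpoints of $I$.
\end{lemma}

\begin{proof}
Clearly $\Phi_0$ is feasible, and every $\Phi_k$ is $1$-Lipschitz. Extend $\Phi_k$ to the $1$-Lipschitz function
\[
\Psi_k(z)=\lfloor z\rfloor\Phi_k(1)+\Phi_k(\{z\}),\qquad z\geq0.
\]
In case (a), $\Phi_k(a)=\beta^{-k}\Psi_0(\beta^ka)$. In case (b), $\Phi_k(a)=\beta^{-1}\Psi_{k-1}(\beta a)$. By the Lipschitz property we may replace $\beta a$ by a nonnegative rational approximation before taking its integer part. We compute $\Phi_0(1),\dots,\Phi_k(1)$ in this order, and then $\Phi_k(a)$, each by a chain of at most $k$ uses of the recursion. The error grows by at most a constant factor each time the index increases. So a working precision of $O(k+i)$ digits gives the result within $2^{-i}$. Finally, $|\Phi_k(1)-\mu(I)|\leq C\rho^k$ by Lemma~\ref{lem:mixing}.
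\end{proof}

\subsection{The martingale of an interval}\label{sec:Y}

Define
\[
Y_n^I=\sum_{k\geq0}E_nf_k^I .
\]
By Lemma~\ref{lem:mixing} with $\kappa=0$, the $k$-th term is bounded by $\min(1,C2^n\rho^k)$. Thus $Y^I$ is a signed martingale with $|Y_n^I|\leq C(n+1)$, and its first $O(n+i)$ terms determine $Y_n^I$ within $2^{-i}$.

We say that $I$ has \emph{level $l$} if $I=[a,b)$ with $a,b\in2^{-l}\ZZ$. If $\beta$ is feasible, Lemma~\ref{lem:compute} shows that the lists $\cY_l=\{Y^I\colon I\text{ has level }l\}$ form a feasible family with exponent $2$.

Let $N_n=\lceil n/\log_2\beta\rceil$, so that $2^n\leq\beta^{N_n}<\beta2^n$. Usually $n$ binary digits determine almost $N_n$ of the values $f_k$. The next definition measures the shortfall.

\begin{definition}
Let $\kappa_n(y)=\kappa_n^I(y)$ be the largest $\kappa\leq N_n$ such that $J_n(y)$ is $\kappa$-regular and $f_k$ is constant on $J_n(y)$ for all $k<\kappa$. The \emph{depth} is $r_n(y)=N_n-\kappa_n(y)$.
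\end{definition}

Both $\kappa_n$ and $r_n$ are constant on $J_n(y)$. Let $Z$ consist of $0$, $1$ and the endpoints of $I$.

\begin{lemma}\label{lem:depth}
The following hold for all $n\geq0$ and $L\geq1$, with $C$ independent of $I$, $n$ and $L$.
\begin{enumerate}
\item $\kappa_n\leq\kappa_{n+1}$, and hence $r_{n+L}\leq r_n+CL$.
\item If $r_n(y)\geq1$ and $\kappa=\kappa_n(y)$, then $\operatorname{dist}(u_\kappa(y),Z)<\beta^\kappa2^{-n}<\beta^{1-r_n(y)}$.
\item $|Y_n-S_{\kappa_n}|\leq C\min(1+r_n,|I|\beta^{r_n})$. Hence $|Y_n-S_{N_n}|$ and $|d_{n+1}|$ are at most $C(1+r_n)$.
\item $E_n(r_{n+L}^2)\leq C(1+r_n)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $y$ and write $J=J_n(y)$, $\kappa=\kappa_n(y)$ and $r=r_n(y)$. Note that $\beta^{-\kappa}/|J|\leq\beta^r$. Item~1 holds because $J_{n+1}(y)\subseteq J$.

In both cases, the restriction of $u_\kappa$ to $J$ is the fractional part of an affine function of slope $\beta^\kappa$. If $\operatorname{dist}(u_\kappa(y),Z)\geq\beta^\kappa2^{-n}$, then $u_\kappa$ is affine on $J$ and its image avoids $Z$. When $r\geq1$ this contradicts the maximality of $\kappa$. This proves item~2.

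For $k<\kappa$ we have $E_Jf_k=f_k(y)$. For $k\geq\kappa$, Lemma~\ref{lem:mixing} gives
\[
|E_Jf_k|\leq\min(1,C|I|\beta^r\rho^{k-\kappa}).
\]
Summing over $k$ yields the first bound of item~3. The other two follow from it, from $|f_k|\leq1$ and from item~1.

Suppose that $y'\in J$ has $r_{n+L}(y')=j\geq1$, and put $k=N_{n+L}-j$. By item~1, $k\geq\kappa$. By item~2, $u_k(y')$ lies in one of four intervals of length at most $2\beta^{1-j}$. Lemma~\ref{lem:mixing}, applied to these intervals, shows that such points fill at most a fraction $C\beta^{r-j}$ of $J$. Therefore
\[
E_J(r_{n+L}^2)\leq r^2+C\sum_{j>r}j^2\beta^{r-j}\leq C(1+r)^2.\qedhere
\]
\end{proof}

\section{Polynomial time randomness}\label{sec:random}

Throughout this section $\beta$ is feasible and $x$ is random. Constants may now depend on $x$, and functions are evaluated at $x$ unless we say otherwise. In \S\ref{sec:small-depth} we show that the depths are small, and deduce a first bound for the discrepancy. In \S\ref{sec:variation} we use that bound to estimate the quadratic variation $V_n^I$ of $Y^I$. The proof of Theorem~\ref{thm:main} is completed in \S\ref{sec:finish}.

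\subsection{Random reals have small depth}\label{sec:small-depth}

\begin{proposition}\label{prop:log}
There is $C$ such that $r_n^I\leq C\log(n+1)$ whenever $I$ has level $l$ and $n\geq2^l$.
\end{proposition}

\begin{proof}
Compute integers $K_n$ with $|K_n-\log_\beta(2^nn^{-3})|\leq1$. Let $Z_n$ be the set of multiples of $2^{-\lfloor\log_2n\rfloor}$ in $[0,1]$, and define
\[
G_n(y)=\#\{(k,z)\colon 0\leq k\leq K_n,\ z\in Z_n,\ |u_k(y)-z|<\beta^k2^{-n}\}.
\]
By Lemma~\ref{lem:mixing} with $\kappa=0$, and since $\beta\rho\geq1$, we have everywhere
\[
E_{\lceil\sqrt n\rceil}G_n\leq Cn\sum_{k\leq K_n}\beta^k2^{-n}(1+2^{\sqrt n}\rho^k)
\leq Cn^{-2}+Cn^22^{\sqrt n}\rho^{K_n}.
\]
These bounds are summable. Let $C_0$ be an integer larger than their sum, and put
\[
M_m=C_0+\sum_{1\leq n\leq m^2}\big(E_mG_n-E_{\lceil\sqrt n\rceil}G_n\big).
\]
Each term is zero when it first appears, so $M$ is a martingale. It is feasible by Lemma~\ref{lem:compute}, and $M_m\geq\sum_{n\leq m^2}E_mG_n$.

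Suppose that some $I$ of level $l\leq\log_2n$ has $r_n^I\geq1$ and $\kappa_n^I\leq K_n$. By Lemma~\ref{lem:depth}(2), $G_n\geq1$ on all of $J_n(x)$. Hence $E_mG_n(x)\geq1$ for every $m\geq n$. Since $M$ is bounded at $x$, this happens for only finitely many $n$. For all other $n$, either $r_n^I=0$ or $r_n^I<N_n-K_n\leq C\log(n+1)$. The exceptional $n$ are absorbed in the constant.
\end{proof}

Let $I$ have level $l$ and let $n\geq\max(2^l,16)$. Combining Lemma~\ref{lem:upper} with Lemma~\ref{lem:depth}(3), Proposition~\ref{prop:log} and $|Y_{2^l}^I|\leq C2^l$, we obtain
\begin{equation}\label{eq:basic}
|S_{N_n}^I|\leq C\Big(2^l+\log n+\sqrt{V_n^I\,(l+\log\log n)}\Big).
\end{equation}
We also have $d_m=O(\log m)$ for $m>2^l$, and so $V_n^I\leq Cn\log^2n$.

Take $l=\lfloor\frac12\log_2n\rfloor$. Any interval lies between two intervals of level $l$, the inner one possibly empty, whose measures differ by at most $Cn^{-1/2}$. Thus \eqref{eq:basic} gives $N_nD_{N_n}\leq C\sqrt n\log^{3/2}n$. This already answers Question~\ref{q}. We shall use it in the form
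\begin{equation}\label{eq:visits}
\#\{k<N_n\colon u_k(x)\in I'\}\leq C(n|I'|+n^{2/3})\qquad\text{for every interval }I'.
\end{equation}

\begin{corollary}\label{cor:tail}
If $I$ has level $l$, $n\geq\max(2^l,16)$ and $s\geq1$, then
\[
\sum_{2^l\leq m\leq n,\ r_m\geq s}r_m^2\leq C\big(ns^2\beta^{-s}+n^{2/3}\log^3n\big).
\]
\end{corollary}

\begin{proof}
If $r_m=j\geq1$, then $u_{N_m-j}(x)$ is within $\beta^{1-j}$ of $Z$ by Lemma~\ref{lem:depth}(2). The map $m\mapsto N_m$ takes each value a bounded number of times. So, by \eqref{eq:visits}, there are at most $C(n\beta^{-j}+n^{2/3})$ such $m\leq n$. Multiply by $j^2$ and sum over $s\leq j\leq C\log n$, which suffices by Proposition~\ref{prop:log}.
\end{proof}

\subsection{The quadratic variation}\label{sec:variation}

\begin{proposition}\label{prop:variation}
For each fixed interval $I$ with dyadic endpoints, $V_n^I/N_n\to v(I)$.
\end{proposition}

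\begin{proof}
Fix $L\geq1$. The constants $C$ below do not depend on $L$, while those in $O_L$ may. Define the functions
\[
Q_m=\sum_{i=1}^Ld_{m+i}^2,\qquad P_m=E_mQ_m=E_m\big((Y_{m+L}-Y_m)^2\big),\qquad
Y_n'=\sum_{m<n}(E_nQ_m-P_m).
\]
Then $Y'$ is a signed martingale with $|Y_n'|=O_L((n+1)^3)$. It is feasible, because each conditional expectation is an average of at most $2^L$ values. Its $n$-th increment is
\[
\sum_{n-L\leq m<n}(E_nQ_m-E_{n-1}Q_m).
\]
By Lemma~\ref{lem:depth}(1,3) and Proposition~\ref{prop:log}, $Q_m=O_L(\log^2m)$ on the whole of $J_m(x)$. So the increments of $Y'$ at $x$ are $O_L(\log^2n)$, and Lemma~\ref{lem:upper} gives $Y_n'=o(n)$. Since $\sum_{m<n}E_nQ_m=LV_n+O_L(\log^2n)$, we conclude that
\begin{equation}\label{eq:VP}
LV_n=\sum_{m<n}P_m+o(n).
\end{equation}

We now estimate $P_m$. Write $J=J_m(x)$, $\kappa=\kappa_m(x)$ and $r=r_m(x)$, and let
\[
F=S_{N_{m+L}}-S_{N_m},\qquad \Delta_m=N_{m+L}-N_m.
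\]
On $J$ we have $|Y_{m+L}-Y_m-F|\leq C(1+r+r_{m+L})$ by Lemma~\ref{lem:depth}(3). Hence Lemma~\ref{lem:depth}(4) gives
\begin{equation}\label{eq:PF}
\big|\sqrt{P_m}-\sqrt{E_JF^2}\big|\leq C(1+r).
\end{equation}
For $k\geq N_m$, Lemma~\ref{lem:mixing}(2) gives
\[
|E_J(f_kf_{k+j})|\leq C\rho^j(1+\beta^r\rho^{k-\kappa}).
\]
Apart from the first $C(1+r)$ values of $k$, this is at most $C\rho^j$. Therefore $\sqrt{E_JF^2}\leq C(1+r+\sqrt L)$, and so $P_m\leq CL(1+r)^2$.

Fix $R\geq1$ and suppose $r<R$. Then $E_J(f_kf_{k+j})$ is bounded by $C\beta^R\rho^j$. By Lemma~\ref{lem:mixing}(3) it tends to $\gamma_j(I)$ as $k-N_m\to\infty$, uniformly in such $m$. Expanding the square, we get $E_JF^2=v(I)\Delta_m+o(L)$ as $L\to\infty$, again uniformly. Together with \eqref{eq:PF}, this shows that for any $\epsilon>0$ we can choose $L$ so that
\[
|P_m-v(I)\Delta_m|\leq
\begin{cases}
\epsilon L&\text{if }r_m<R,\\
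CLr_m^2&\text{if }r_m\geq R.
\end{cases}
\]
Now $\sum_{m<n}\Delta_m=LN_n+O_L(1)$. Thus \eqref{eq:VP} and Corollary~\ref{cor:tail} yield
\[
\limsup_{n\to\infty}\frac{|V_n-v(I)N_n|}n\leq\epsilon+CR^2\beta^{-R}.
\]
Since $\epsilon$ and $R$ are arbitrary, the proof is complete.
\end{proof}

\begin{proposition}\label{prop:short}
There is $C$ such that $V_n^I\leq Cn2^{-l/3}$ for every dyadic interval $I$ of length $2^{-l}$, $l\geq1$, and every $n\geq\max(4^l,16)$.
\end{proposition}

\begin{proof}
Let $s=\lceil l/(2\log_2\beta)\rceil$, so that $\beta^s$ is comparable to $2^{l/2}$. We divide the times $2^l<m\leq n$ into three classes.

\paragraph{Class I.} \emph{$r_{m-1}\geq s$.} Here $d_m^2\leq Cr_{m-1}^2$. By Corollary~\ref{cor:tail}, these times contribute at most $C(l^2n2^{-l/2}+n^{2/3}\log^3n)$.

\paragraph{Class II.} \emph{$r_{m-1}<s$, and $u_k(x)\in I$ for some $k$ with $N_{m-1}-s\leq k<N_m$.} Here $d_m^2\leq Cl^2$. By \eqref{eq:visits}, there are at most $Cl(n2^{-l}+n^{2/3})$ such times.

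\paragraph{Class III.} \emph{All other times.} Here $r_m\leq s+C$, and $f_k(x)=-\mu(I)$ for $\kappa_{m-1}\leq k<\kappa_m$. The bound $C|I|\beta^r$ of Lemma~\ref{lem:depth}(3) gives
\[
|d_m|\leq|S_{\kappa_m}-S_{\kappa_{m-1}}|+C2^{-l}\beta^s\leq C2^{-l/2}.
\]
These times contribute at most $Cn2^{-l}$.

\medskip
Since $n\geq4^l$, we have $l\leq\log n$ and $n2^{-l/3}\geq n^{5/6}$. So each contribution is at most $Cn2^{-l/3}$.
\end{proof}

\subsection{Polynomial time randomness implies the iterated logarithm}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\psi(N)=\sqrt{2N\log\log N}$. The gaps between consecutive values of $N_n$ are bounded, so it is enough to consider $N=N_n$.

Let $I$ have some level. By Propositions~\ref{prop:log} and~\ref{prop:variation}, Lemma~\ref{lem:lil} applies to $Y^I$ with $w=v(I)/\log_2\beta$. Since $Y_n^I-S_{N_n}^I=O(\log n)$, we get
\begin{equation}\label{eq:fixed}
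\limsup_{N\to\infty}\pm S_N^I/\psi(N)=\sqrt{v(I)}.
\end{equation}

Now fix $l_0$ and let $l_1=\lfloor\frac12\log_2n\rfloor$. For an arbitrary interval $I$, let $I'$ be the interval of level $l_0$, possibly empty, obtained by rounding down both endpoints. Then $\one_I-\one_{I'}$ is a signed sum of indicators of
\begin{itemize}
\item at most two dyadic intervals of each length $2^{-l}$, for $l_0<l\leq l_1$, and
\item at most two intervals, each contained in a dyadic interval of length $2^{-l_1}$.
\end{itemize}
If $I_1\subseteq I_2$, then $|S_N^{I_1}|\leq|S_N^{I_2}|+N\mu(I_2)$. Hence \eqref{eq:basic} and Proposition~\ref{prop:short} give, for large $n$,
\begin{align*}
\sup_I|S_{N_n}^I-S_{N_n}^{I'}|
&\leq C\sqrt n+C\sum_{l_0<l\leq l_1}\Big(2^l+\log n+\sqrt{n2^{-l/3}(l+\log\log n)}\Big)\\
&\leq C\sqrt n+C2^{-l_0/7}\psi(N_n),
\end{align*}
with $C$ independent of $l_0$. There are only finitely many intervals $I'$, and \eqref{eq:fixed} holds for each of them. Letting $l_0\to\infty$ and using the continuity of $v$, we obtain both formulas of the theorem.
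\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:construction}]
Every real algebraic number is $n^3$-computable by bisection, with an implied constant that depends on the number. Let $c$ be an integer given by Theorem~\ref{thm:main} for $c_0=3$. Apply Lemma~\ref{lem:diag} to the constant function $A_0c$.
\end{proof}

\section{Good bases}\label{sec:good}

In this section we consider only the sequence $(x\beta^k)_{k\in\NN}$, and $\beta$ is no longer assumed feasible. Theorem~\ref{thm:time} is proved in \S\ref{sec:time}, items~1 and~3 of Theorem~\ref{thm:range} in \S\ref{sec:suff}, and item~2 in \S\ref{sec:nec}.

\subsection{A base computed in superpolynomial time need not be good}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
After replacing $g$ by an eventually smaller unbounded nondecreasing function, we may assume that $g(n)\geq1$ is computable in time $O(n)$. Apply Lemma~\ref{lem:diag} with $c(n)=\lceil g(\lfloor\sqrt n\rfloor)/(8A_0)\rceil$. We obtain a polynomial time random $x$ whose first $n^2$ digits are computable in time $O(n^{g(n)/2})$.

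Choose $[b_0,b_1]$ inside the given interval. Fix integers $A$ and $K\geq7$ with $b_0^A\geq4$ and $b_0^K\geq8K^2$, and put $\eta=K^{-2}$. We construct nested closed intervals with dyadic endpoints inside $[b_0,b_1]$. Each stage starts with an interval of length $2^{-n}$, where $n$ is large, and ends with one of length $2^{-n^2}$.

At the start of the stage, $b\mapsto xb^{An}$ maps the current interval onto one of length at least $2$. Suppose that this is true of $b\mapsto xb^k$. By bisection we find a subinterval whose image has length at least $\eta/2$ and lies in $[z,z+\eta]$ for an integer $z$. The image of this subinterval under $b\mapsto xb^{k+K}$ has length at least $b_0^K\eta/2\geq2$. We carry out this step for $k=An,An+K,\dots$, as long as $k\leq2An$. It requires $O(n)$ digits of $x$ and of the endpoints, and time polynomial in $n$. The resulting interval has length at least $2^{-O(n)}$, so it contains one of length $2^{-n^2}$.

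Let $\beta$ be the common point of these intervals. To approximate it within $2^{-i}$, it is enough to run the stages with $n<i$, which takes time $O(i^{g(i)})$. For each stage, the proportion of $k\leq2An$ with $\{x\beta^k\}\in[0,\eta]$ is at least $1/(3K)>2\eta$. Hence $(x\beta^k)$ is not u.d.\ modulo one.
\end{proof}

The fast growth of $\beta^k$ also matters. It was conjectured in \cite[Conjecture~5.3]{Blog} that $(a_kx)$ is u.d.\ modulo one for every polynomial time random $x$ and every sequence of distinct integers $a_k$ computable in time polynomial in $k$.

\begin{observation}
This conjecture is false. By Lemma~\ref{lem:diag}, some polynomial time random $x$ has its first $n$ digits computable in time $2^{O(n)}$. Since $x$ is irrational, there is an integer $C$ such that any $C$ consecutive integers include an $a$ with $\|ax\|<1/16$. From $O(\log k)$ digits of $x$, and so in time polynomial in $k$, we can find an integer $a_k\in[Ck,Ck+C)$ with $\|a_kx\|<1/8$.
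\end{observation}

\subsection{Martingales can bet on many bases at once}\label{sec:suff}

Fix rationals $1<b_0<\beta<b_1$ and an integer $A$ with $2^A\geq2b_1$. Let $x$ be polynomial time random, and let $f(y)$ be $\pm\cos2\pi hy$ or $\pm\sin2\pi hy$ for an integer $h\geq1$. By Weyl's criterion, it is enough to show that
\begin{equation}\label{eq:weyl}
\limsup_{N\to\infty}\frac1N\sum_{k<N}f(x\beta^k)\leq0
\end{equation}
for every such $f$. For $b\in[b_0,b_1]$ write $f_{b,k}(y)=f(yb^k)$, and consider the signed martingale
\[
Y_m^{b,N}=\sum_{k<N}E_mf_{b,k}.
\]
We have $|E_mf_{b,k}|\leq\min(1,C2^mb^{-k})$ and $|E_mf_{b,k}-f_{b,k}|\leq Cb^k2^{-m}$. Summing geometric series shows that, uniformly in $b$ and $N$,
\[
|Y_m^{b,N}|\leq C(m+1)\qquad\text{and}\qquad|d_m|\leq C.
\]
Moreover, if $n=AN$ is large and $b=2^{-n}\lfloor2^n\beta\rfloor$, then
\begin{equation}\label{eq:guess}
\Big|Y_n^{b,N}(x)-\sum_{k<N}f(x\beta^k)\Big|\leq C\sum_{k<N}(k+1)b_1^k2^{-n}\leq C.
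\end{equation}

\begin{proof}[Proof of item 1 of Theorem~\ref{thm:range}]
Let $B$ witness that $\beta$ is listable. Let $\cY_l$ consist of the $Y^{b,N}$ with $4^{l-1}<N\leq4^l$ and $b\in[b_0,b_1]\cap2^{-AN}B_{AN}$. This is a feasible family with some exponent. Lemma~\ref{lem:upper} at time $n=AN$, together with \eqref{eq:guess}, gives $\sum_{k<N}f(x\beta^k)=O(\sqrt{N\log N})$. So \eqref{eq:weyl} holds.

Finally, all the numbers $2+\sum_{j\geq1}\epsilon_j2^{-2^j}$ with $\epsilon_j\in\{0,1\}$ are listable, since there are at most $n$ possibilities for their first $n$ fractional digits.
\end{proof}

For item~3 we use Stockmeyer's theorem \cite{Stockmeyer}: a $\#\PP$ function can be approximated within a factor $1+1/n$, in time polynomial in $n$ and the input length, with an oracle in the polynomial hierarchy. Its use for building betting strategies follows Hitchcock and Vinodchandran \cite{HV}.

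\begin{proof}[Proof of item 3 of Theorem~\ref{thm:range}]
One implication is item~2, proved below. For the other, assume that $\PP=\NP$ and that $\beta$ is thin. Suppose that, for some rational $\eta>0$, we have $\sum_{k<N}f(x\beta^k)\geq4\eta N$ for infinitely many $N$. By Azuma's inequality there is $\delta>0$ such that, for all large $n=AN$ and all $b\in[b_0,b_1]$,
\[
\lambda\{y\colon Y_n^{b,N}(y)\geq\eta N\}\leq2^{-2\delta n}.
\]
Take a set of guesses $B\in\coNP=\PP$ for this $\delta$. For $n=AN$, let $W_n$ be the set of strings $\tau$ of length $n$ with the following property: for some $b\in[b_0,b_1]\cap2^{-n}B_n$, a fixed feasible approximation within $1$ of $Y_n^{b,N}(\tau)$ is at least $2\eta N$. The union of these sets is in $\NP=\PP$. For large $n$ we have $|W_n|\leq2^{(1-\delta)n}$. By \eqref{eq:guess}, $J_n(x)\in W_n$ for infinitely many $n$.

By Stockmeyer's theorem we can compute in polynomial time a number $\omega_n(\sigma)$ within a factor $1+1/n$ of the number of extensions of $\sigma$ in $W_n$. Let $M^{(n)}$ be the martingale that equals $1$ up to length $\lceil\sqrt n\rceil$ and is constant after length $n$. In between, it divides its capital at $\sigma$ in the proportion $\omega_n(\sigma0):\omega_n(\sigma1)$, or evenly if both vanish. For large $n$ and $\tau\in W_n$ the product of these bets telescopes, giving
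\[
M^{(n)}(\tau)\geq(1+1/n)^{-2n}\,2^{n-\lceil\sqrt n\rceil}/|W_n|\geq e^{-2}2^{\delta n-\lceil\sqrt n\rceil}.
\]
At length $m$, only the terms with $n\leq m^2$ contribute to $2+\sum_nn^{-2}(M^{(n)}-1)$. So this is a feasible martingale, and it succeeds on $x$. This contradiction proves \eqref{eq:weyl}.
\end{proof}

\subsection{Good bases are thin}\label{sec:nec}

The idea is that Riesz products built from different bases are almost orthogonal. As a result, a set of positive measure contains biased points for all but a few bases.

Fix $\delta\in(0,1/8)$ and $\beta>1$. Choose rationals $1<b_0<\beta<b_1$ so close together that there are rationals $\alpha,\alpha'$ with
\[
\frac{1-2\delta}{\log_2b_0}<\alpha<\alpha'<\frac{1-\delta}{\log_2b_1}.
\]
For a large integer $K$, let $\cK_n$ be the set of multiples of $K$ in $[\alpha n,\alpha'n]$, and let $m=|\cK_n|$. Thus
\begin{equation}\label{eq:sizes}
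2^{(1-2\delta)n}\leq b^k\leq2^{(1-\delta)n}\qquad(b\in[b_0,b_1],\ k\in\cK_n).
\end{equation}
Put $\eta=1/(20K)$, $H=K^3$ and
\[
\phi(y)=\cos^{2H}(\pi y)\Big/\int_0^1\cos^{2H}(\pi z)\,dz.
\]
This is a trigonometric polynomial of degree $H$ and mean $1$. Its Fourier coefficients lie in $[0,1]$, and $0\leq\phi\leq2H+1$. Since $\cos^{2H}(\pi\eta)\leq e^{-\pi^2K/400}$, we can fix $K$ so large that
\begin{enumerate}
\item[(i)] $b_0^K\geq4H+1$;
\item[(ii)] $\phi(y)\leq1/(4(2H+1))$ whenever $\|y\|>\eta$;
\item[(iii)] $(2H+1)^{2m}\leq2^{\delta n/2}$ for all large $n$.
\end{enumerate}
For $\theta>0$, call $y$ \emph{$(b,n,\theta)$-biased} if $\|yb^k\|\leq\theta$ for at least $m/2$ of the $k\in\cK_n$.

\begin{lemma}\label{lem:few}
Let $p>0$, let $n$ be large enough in terms of $p$, and let $W\subseteq[0,1)$ have measure at least $p$. For all but at most $2^{9\delta n}$ of the numbers $b\in2^{-n}\ZZ\cap[b_0,b_1]$, the set $W$ contains a $(b,n,\eta)$-biased point.
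\end{lemma}

\begin{proof}
Call $b$ exceptional if $W$ contains no such point, and let
\[
R_b(y)=\prod_{k\in\cK_n}\phi(yb^k).
\]
If $b$ is exceptional, (ii) gives $R_b\leq2^{-m}\leq1/2$ on $W$.

The function $R_b-1$ is a sum of fewer than $(2H+1)^m$ exponentials $e^{2\pi iP_h(b)y}$, with coefficients in $[0,1]$. Here $P_h(b)=\sum_{k\in\cK_n}h_kb^k$, and $h$ ranges over the nonzero integer vectors with $|h_k|\leq H$. By (i), the leading term dominates in $P_h$ and in its derivative, even if we allow $|h_k|\leq2H$. So \eqref{eq:sizes} gives, for such nonzero $h$ and throughout $[b_0,b_1]$,
\[
|P_h|\geq2^{(1-2\delta)n}/2,\qquad 2^{(1-2\delta)n}/(2b_1)\leq|P_h'|\leq Cn2^{(1-\delta)n}.
\]

Suppose that $b,b'\in[b_0,b_1]$ satisfy
\begin{equation}\label{eq:sep}
2^{-(1-4\delta)n}\leq|b-b'|\leq2^{-3\delta n}.
\end{equation}
If $h\neq h'$, then
\[
|P_h(b)-P_{h'}(b')|\geq|P_{h-h'}(b)|-|P_{h'}(b)-P_{h'}(b')|\geq2^{(1-2\delta)n}/2-Cn2^{(1-4\delta)n}.
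\]
If $h=h'\neq0$, the mean value theorem gives $|P_h(b)-P_h(b')|\geq2^{2\delta n}/(2b_1)$. For large $n$ both bounds exceed $2^{\delta n}$. Integrating term by term and using (iii), we find
\[
\Big|\int_0^1(R_b-1)(R_{b'}-1)\,d\lambda\Big|\leq2^{-\delta n/2},\qquad\int_0^1(R_b-1)^2\,d\lambda\leq2^{\delta n/2}.
\]

Now take $s$ exceptional numbers, any two of which satisfy \eqref{eq:sep}, and let $\bar R$ be the average of their products $R_b$. Then
\[
p/4\leq\int_0^1(\bar R-1)^2\,d\lambda\leq2^{\delta n/2}/s+2^{-\delta n/2}.
\]
For large $n$ this forces $s\leq2^{\delta n}$. Cover $[b_0,b_1]$ by $C2^{3\delta n}$ intervals of length $2^{-3\delta n}$, and in each one choose a maximal $2^{-(1-4\delta)n}$-separated set of exceptional numbers. Each chosen number lies within that distance of at most $3\cdot2^{4\delta n}$ points of $2^{-n}\ZZ$. So there are at most $C2^{8\delta n}\leq2^{9\delta n}$ exceptional numbers.
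\end{proof}

\begin{proof}[Proof of item 2 of Theorem~\ref{thm:range}]
Suppose that $\beta$ is not thin. Choose $\delta\in(0,1/8)$ such that $\beta$ has no set of guesses in $\coNP$ with $|B_n|\leq2^{9\delta n}$ for all large $n$, and fix the parameters above. We build a polynomial time random $x$ by finite extensions.

A \emph{condition} is a pair $(\sigma,M)$, where $\sigma$ is a string and $M$ is a feasible martingale with $M(\sigma)<1$. Given a condition, fix a rational $\theta$ with $M(\sigma)<\theta<1$. Fix also a polynomial time test that accepts every string on which $M\leq\theta$ and rejects every string on which $M\geq1$. Call an extension $\tau$ of $\sigma$ \emph{admissible} if all strings from $\sigma$ to $\tau$ are accepted. By the maximal inequality for martingales, the admissible strings of any length $n\geq|\sigma|$ cover a set of measure at least
\[
p=2^{-|\sigma|}(1-M(\sigma)/\theta)>0.
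\]

Let $B_n$ be the set of $a$ such that $b=a2^{-n}$ lies in $[b_0,b_1]$ and no admissible string of length $n$ has a $(b,n,2\eta)$-biased left endpoint. Being biased is decidable in polynomial time by exact rational arithmetic, so this defines a set $B\in\coNP$. By \eqref{eq:sizes}, for large $n$, a dyadic interval of length $2^{-n}$ that contains a $(b,n,\eta)$-biased point has a $(b,n,2\eta)$-biased left endpoint. Hence Lemma~\ref{lem:few} gives $|B_n|\leq2^{9\delta n}$ for large $n$.

By the choice of $\delta$, there are arbitrarily large $n$ with $\lfloor2^n\beta\rfloor\notin B_n$. For such an $n$, put $b=2^{-n}\lfloor2^n\beta\rfloor$ and take an admissible $\tau$ of length $n$ whose left endpoint is $(b,n,2\eta)$-biased. Replacing $b$ by $\beta$, and the endpoint by any point of $\tau$, changes each $yb^k$ with $k\in\cK_n$ by $O(n2^{-\delta n})$. So, if $n$ is large, every point of $\tau$ is $(\beta,n,3\eta)$-biased.

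List all feasible martingales as $M^1,M^2,\dots$, and start with the empty string and the zero martingale. At step $j$, extend the current condition $(\sigma,M)$ to a longer string $\tau$ as above. Then pass to $(\tau,M+w_jM^j)$, where the rational $w_j>0$ is small enough for this to be a condition. Along the limit sequence, $w_jM^j<1$ from step $j$ on. So this sequence is the binary expansion of a polynomial time random real $x$, which is $(\beta,n,3\eta)$-biased for infinitely many $n$.

If $(x\beta^k)$ were u.d.\ modulo one, the number of $k\in[\alpha n,\alpha'n]$ with $\|x\beta^k\|\leq3\eta$ would be $(6\eta+o(1))Km=(3/10+o(1))m$, which is less than $m/2$. Hence $\beta$ is not good.

For the statement on dimension, fix $\delta>0$. Every thin base belongs to one of the countably many sets
\[
\{\beta\colon\lfloor2^n\beta\rfloor\in B_n\text{ for all }n\geq n_0\},
\]
where $B\in\coNP$ and $|B_n|\leq2^{\delta n}$ for $n\geq n_0$. Each of these has upper box dimension at most $\delta$. Thus the thin bases form a set of packing dimension zero.
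\end{proof}

\begin{thebibliography}{99}

\bibitem{ABSS} C. Aistleitner, V. Becher, A.-M. Scheerer and T. A. Slaman. On the construction of absolutely normal numbers. \emph{Acta Arith.} 180 (2017), 333--346.

\bibitem{AF} J. Almarza and S. Figueira. Normality in non-integer bases and polynomial time randomness. \emph{J. Comput. System Sci.} 81 (2015), 1059--1087. arXiv:1410.8594.

\bibitem{ATZ} K. Ambos-Spies, S. A. Terwijn and X. Zheng. Resource bounded randomness and weakly complete problems. \emph{Theoret. Comput. Sci.} 172 (1997), 195--207.

\bibitem{Avigad} J. Avigad. Uniform distribution and algorithmic randomness. \emph{J. Symbolic Logic} 78 (2013), 334--344.

\bibitem{BG} V. Becher and S. Grigorieff. Randomness and uniform distribution modulo one. arXiv:2104.10202.

\bibitem{BHS} V. Becher, P. A. Heiber and T. A. Slaman. A polynomial-time algorithm for computing absolutely normal numbers. \emph{Inform. and Comput.} 232 (2013), 1--9.

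\bibitem{BSS} V. Becher, A.-M. Scheerer and T. A. Slaman. On absolutely normal numbers and their discrepancy estimate. arXiv:1702.04072.

\bibitem{BMN} V. Brattka, J. S. Miller and A. Nies. Randomness and differentiability. \emph{Trans. Amer. Math. Soc.} 368 (2016), 581--605.

\bibitem{FN} S. Figueira and A. Nies. Feasible analysis, randomness, and base invariance. \emph{Theory Comput. Syst.} 56 (2015), 439--464.

\bibitem{Fukuyama} K. Fukuyama. The law of the iterated logarithm for discrepancies of $\{\theta^nx\}$. \emph{Acta Math. Hungar.} 118 (2008), 155--170.

\bibitem{Gordin} M. I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem{HV} J. M. Hitchcock and N. V. Vinodchandran. Dimension, entropy rates, and compression. \emph{J. Comput. System Sci.} 72 (2006), 760--782.

\bibitem{HK} F. Hofbauer and G. Keller. Ergodic properties of invariant measures for piecewise monotonic transformations. \emph{Math. Z.} 180 (1982), 119--140.

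\bibitem{LM} J. H. Lutz and E. Mayordomo. Computing absolutely normal numbers in nearly linear time. \emph{Inform. and Comput.} 281 (2021), 104746.

\bibitem{MST} M. G. Madritsch, A.-M. Scheerer and R. F. Tichy. Computable absolutely Pisot normal numbers. \emph{Acta Arith.} 184 (2018), 7--29.

\bibitem{Blog} A. Nies (ed.). Logic Blog 2014. arXiv:1504.08163.

\bibitem{Parry} W. Parry. On the $\beta$-expansions of real numbers. \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 401--416.

\bibitem{Philipp} W. Philipp. Limit theorems for lacunary series and uniform distribution mod 1. \emph{Acta Arith.} 26 (1975), 241--251.

\bibitem{Renyi} A. R\'enyi. Representations for real numbers and their ergodic properties. \emph{Acta Math. Acad. Sci. Hungar.} 8 (1957), 477--493.

\bibitem{Rokhlin} V. A. Rokhlin. Exact endomorphisms of a Lebesgue space. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 25 (1961), 499--530.

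\bibitem{Schnorr} C. P. Schnorr. \emph{Zuf\"alligkeit und Wahrscheinlichkeit}. Lecture Notes in Mathematics 218, Springer, 1971.

\bibitem{SV} G. Shafer and V. Vovk. \emph{Probability and Finance: It's Only a Game!} Wiley, 2001.

\bibitem{Stockmeyer} L. Stockmeyer. On approximation algorithms for \#P. \emph{SIAM J. Comput.} 14 (1985), 849--861.

\bibitem{Wang} Y. Wang. Resource bounded randomness and computational complexity. \emph{Theoret. Comput. Sci.} 237 (2000), 33--55.

\end{thebibliography}

\end{document}
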